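# A short unweighted proof of the Kohn–Nicoara theorem on $\bar\partial_b$ in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kohn and Nicoara proved that, on a compact, orientable, weakly pseudoconvex CR 3-manifold in $\mathbb C^N$, closed range of $\bar\partial_b$ in $L^2$ implies closed range in every $H^s$, $s>0$, and solvability in $C^\infty$. We give a short, self-contained proof. A pointwise identity for holomorphic monomials replaces the weighted microlocal norms, and a duality argument replaces the weighted Green operator and Szegő projection.

## 1. Introduction

Let $M\subset\mathbb C^N$ be a smooth, compact, orientable, weakly pseudoconvex CR manifold of real dimension 3, with the induced CR structure and metric. Let $P=\bar\partial_b$ act on distributions, and let $P^*$ be its formal adjoint. In $H^s$, the operator $P$ has domain $\{u\in H^s:Pu\in H^s\}$. Smooth functions are dense in this domain for the graph norm (§2). The null space of the $L^2$ adjoint is
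$$\mathcal N=\{h\in L^2:P^*h=0\}.$$
In this dimension every $(0,1)$-form is $\bar\partial_b$-closed.

**Theorem** (Kohn–Nicoara [KN, Theorem 1.1]). *Suppose that $\bar\partial_b$ has closed range in $L^2$.*

(i) *Let $s>0$ be real. For every $(0,1)$-form $\alpha\in H^s$ with $\alpha\perp\mathcal N$, there is $u\in H^s$ with $\bar\partial_bu=\alpha$ and $\|u\|_s\le C_s\|\alpha\|_s$. The range of $\bar\partial_b$ in $H^s$ is the closed subspace $H^s\cap\mathcal N^\perp$.*

(ii) *If $\alpha$ is smooth and $\alpha\perp\mathcal N$, then $\bar\partial_bu=\alpha$ has a smooth solution.*

### Earlier work

Boundaries of pseudoconvex domains were treated by Boas and Shaw [BoS] and by Kohn [K86]. In arbitrary codimension I know of two approaches.

The proof in [KN] rests on the machinery of Nicoara's paper [N]. It builds a norm from CR-plurisubharmonic weights $e^{\pm t\lambda}$, a special covering, and $t$-dependent microlocal cutoffs. It imports from [N] weighted energy estimates, a Gårding inequality, and comparisons between several adjoints. It then estimates the weighted canonical solution by induction on $s$, and uses the weighted Szegő projection to obtain (ii). The machinery was developed further, in dimensions at least five, in [HR] and [KR].

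Baracco [B] later proved that $M$ bounds a complex manifold. This reduces the problem to [K86] and shows that the $L^2$ hypothesis always holds. That route uses extension and propagation theorems for CR functions, filling by a complex variety, resolution of singularities, and the $\bar\partial$-Neumann problem; see also [BiS] and [BT]. We neither use nor reprove Baracco's theorem.

### What is new

The contribution is the proof, which has two new steps.

1. **Monomials replace weights.** There is a vector $F$ of holomorphic monomials such that $Fw$ is recovered pointwise from $\partial_b(Fw)$ by a matrix of arbitrarily small norm (Lemma 2). Multiplication by $F$ commutes with $\bar\partial_b$. So one unweighted integration by parts gives regularity in every $H^s$ on half of the characteristic set (Proposition 3).
2. **Duality replaces the canonical solution.** The same proposition applies to $P^*$ on the other half. Together these give a bilinear inequality (Lemma 4), from which the theorem follows by elementary functional analysis.

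The proof needs no weighted adjoints, parameter-dependent cutoffs, sharp Gårding inequality, Green operator, Szegő projection, or induction on $s$. Apart from functional analysis, it uses only the textbook facts listed at the start of §2. The regularization needed to pass from a priori estimates to regularity is included.

Several ingredients are classical. The splitting into two microlocal halves and the estimate of Lemma 1 go back to Kohn [K85, K86]. Proposition 3 plays the role of [KN, Lemmas 3.1 and 3.3]. The large degree of $F$ plays the role of the large parameter in Kohn's weights [K73]. The final Mittag-Leffler step is that of [K77], also used in [KN].

## 2. Preliminaries

### Standard facts

Write $\Psi^k$ for the classical pseudodifferential operators of order $k$ between vector bundles on $M$. We use the rules for principal symbols and microsupports of products and adjoints, and the boundedness of $G:H^{t+k}\to H^t$ for $G\in\Psi^k$. We say that $G=G'$ *near* a closed conic set if the microsupport of $G-G'$ misses that set.

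We also use the microlocal elliptic parametrix in the following form. If $D,R\in\Psi^1$ and $D$ is elliptic on the microsupport of $R$, then $R-GD$ is smoothing for some $G\in\Psi^0$ whose microsupport lies in that of $R$. See [H, §18.1] for all of this.

Give each Hermitian line bundle a connection $\nabla$ and put $\Lambda=(1+\nabla^*\nabla)^{1/2}$. Then $\Lambda^t\in\Psi^t$ has scalar principal symbol $|\xi|^t$ [S]. Hence $[\Lambda^t,G]\in\Psi^{t+k-1}$ for $G\in\Psi^k$, where each $\Lambda$ acts on the appropriate bundle.

Set $\|v\|_t=\|\Lambda^tv\|$, where $\|\cdot\|$ is the $L^2$ norm. The $L^2$ product $(\cdot,\cdot)$ extends to the duality between $H^t$ and $H^{-t}$. Operators act on tuples of sections componentwise, and tuples carry the $\ell^2$ norm.

### Regularization

For real $r<s$ and $\varepsilon>0$, put
$$J=(\Lambda^{-s}+\varepsilon\Lambda^{1-r})^{-1}.$$
By the spectral theorem, $J$ maps $H^r$ into $H^1$, and
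$$\|Jv\|_t\le\|v\|_{t+s},\qquad \varepsilon\|Jv\|\le\|v\|_{r-1},\qquad \|Jv\|\uparrow\|v\|_s\in[0,\infty]\ \text{ as }\varepsilon\downarrow0 .$$
Since $[G,J]=\big(J[\Lambda^{-s},G]+\varepsilon J[\Lambda^{1-r},G]\big)J$, the first two inequalities give
$$\|[G,J]v\|\le C\|Jv\|_{k-1}\qquad(G\in\Psi^k),\tag{1}$$
with $C$ independent of $\varepsilon$.

One consequence is Friedrichs' lemma. Let $w,Pw\in H^s$, take $r=s-1$, and put $w_\varepsilon=\Lambda^{-s}Jw\in H^{s+2}$. Then $w_\varepsilon\to w$ in $H^s$, and by (1),
$$\|Pw_\varepsilon\|_s\le\|PJw\|+C\|Jw\|\le\|Pw\|_s+C'\|w\|_s .$$
So $Pw_\varepsilon\to Pw$ weakly in $H^s$. Weak and norm closures of a subspace agree, so $H^{s+2}$, and hence $C^\infty$, is dense in the domain of $P$ for the graph norm. In particular,
$$(Pw,\psi)=(w,P^*\psi)\qquad\text{if } w,Pw\in H^s\text{ and }\psi,P^*\psi\in H^{-s}.\tag{2}$$

### The two halves of the characteristic set

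Let $L$ denote a local unit section of $T^{1,0}M$, normalized so that $\sum_j|Lz_j|^2=1$. Orientability and weak pseudoconvexity provide a global real vector field $X$, transverse to the complex tangent spaces, such that with $T=-iX$,
$$[L,\bar L]\equiv cT \pmod{L,\bar L},\qquad c\ge0 .\tag{3}$$
The smooth function $c$ does not depend on the choice of unit section $L$.

In local unit frames, $P=\bar L$ and $P^*=-L+b$ with $b$ smooth. Both operators are elliptic off
$$\Sigma=\{\xi\in T^*M\setminus0:\ \xi(L)=0\}.$$
The symbol $\tau=\xi(X)$ of $T$ does not vanish on $\Sigma$. So $\Sigma$ is the disjoint union of the closed conic sets $\Sigma^\pm=\Sigma\cap\{\pm\tau>0\}$.

Choose $A\in\Psi^0$ acting on functions and $\tilde A\in\Psi^0$ acting on $(0,1)$-forms, both equal to $1$ near $\Sigma^-$ and to $0$ near $\Sigma^+$. Then $PA-\tilde AP$ vanishes near $\Sigma$. It therefore equals $GP-K$, where $G\in\Psi^0$ vanishes near $\Sigma$ and $K$ is smoothing. With $B=(1-\tilde A-G)^*$ we obtain
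$$P=PA+B^*P+K,\qquad P^*=P^*B+A^*P^*+K^* .\tag{4}$$
Here $B=1$ near $\Sigma^+$ and $B=0$ near $\Sigma^-$.

## 3. Regularity on one half

To treat $P$ and $P^*$ at once, in this section $(D,A)$ denotes any pair of the following kind:

- $D$ is a differential operator between Hermitian line bundles that reads $\bar L+b$, with $b$ smooth, in suitable local unit frames;
- $A\in\Psi^0$ acts on the source bundle of $D$, with $A=1$ near $\Sigma^-$ and $A=0$ near $\Sigma^+$.

The pair $(P,A)$ of §2 is of this kind. So is $(-P^*,B)$ for the conjugate CR structure, in which $z,L,T,\Sigma^\pm$ are replaced by $\bar z,\bar L,-T,\Sigma^\mp$. This replacement preserves (3).

Let $D'v$ be the restriction of $\nabla v$ to $T^{1,0}M$. Locally $D'=L+b'$ with $b'$ smooth. On sections, $T$ means $-i\nabla_X$.

**Lemma 1.** *There is $E\in\Psi^1$, with microsupport disjoint from that of $A$, such that*
$$\|D'v\|\le C\big(\|Dv\|+\|Ev\|+\|v\|\big)\qquad(v\in H^1).$$

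*Proof.* Locally, $D'^*D'-D^*D$ equals $[L,\bar L]$ plus a smooth linear combination of $L$, $\bar L$ and $1$. By (3) and a partition of unity,
$$D'^*D'=D^*D+cT+a_1D'+a_2D+a_3$$
with smooth bundle maps $a_j$.

Choose $E\in\Psi^1$ equal to $cT$ near $\Sigma^+$, with microsupport disjoint from that of $A$. In particular $E=0$ near $\Sigma^-$. Choose $Q\in\Psi^{1/2}$ with principal symbol $\sqrt{-\tau}$ near $\Sigma^-$ and $0$ near $\Sigma^+$. The principal symbol of $cT-E+Q^*cQ\in\Psi^1$ vanishes near $\Sigma$, so it is a smooth multiple of the principal symbol of $D$. Hence
$$D'^*D'=D^*D+E-Q^*cQ+a_1D'+G_2D+G_3,\qquad G_2,G_3\in\Psi^0 .$$
Apply this to a smooth $v$ and pair with $v$. Since $(cQv,Qv)\ge0$,
$$\|D'v\|^2\le\|Dv\|^2+C\|v\|\big(\|Ev\|+\|D'v\|+\|Dv\|+\|v\|\big).$$
Absorb the term containing $\|D'v\|$ into the left side, and extend to $H^1$ by density. ∎

The next lemma is the only place where the embedding is used.

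**Lemma 2.** *For every $\eta>0$ there are a tuple $F=(f_1,\dots,f_n)$ of holomorphic monomials, with $f_1=1$, and a smooth bundle map $\Theta$ of pointwise operator norm at most $\eta$, such that*
$$Fw=\Theta\,D'(Fw)$$
*for every distributional section $w$.*

*Proof.* Let $Z=(1,z_1,\dots,z_N)$ and $F=Z^{\otimes m}$. Let $W$ be the component of $LZ=(0,Lz)$ orthogonal to $Z$. Since $|Lz|=1$,
$$|W|^2=1-\frac{|\langle Lz,z\rangle|^2}{1+|z|^2}\ge\frac1{|Z|^2}.$$
By the product rule, the component of $LF$ orthogonal to $F$ is
$$V=\sum_{k=1}^m Z^{\otimes(k-1)}\otimes W\otimes Z^{\otimes(m-k)} .$$
The $m$ summands are mutually orthogonal, so
$$|V|^2=m|W|^2|Z|^{2m-2}\ge m|F|^2/|Z|^4 .$$
In local unit frames, define
$$\Theta g=\frac{\langle g,V\rangle}{|V|^2}\,F .$$
Changing $L$ multiplies $g$ and $V$ by the same unimodular function, so $\Theta$ is globally defined. Its norm is $|F|/|V|\le|Z|^2/\sqrt m$, which is at most $\eta$ on $M$ for large $m$.

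Finally, $D'(Fw)=F\,D'w+(LF)\,w$. Since $\Theta F=0$ and $\Theta(LF)=F$, the identity follows. ∎

**Proposition 3.** *Let $r,s\in\mathbb R$. If $u\in H^r$ and $DAu\in H^s$, then $Au\in H^s$ and*
$$\|Au\|_s\le C\big(\|DAu\|_s+\|u\|_r\big).$$

*Proof.* We may assume $r<s$. All constants below are independent of $\varepsilon$ and $u$. For $v\in H^r$, apply Lemma 1 to $Jv\in H^1$, and use (1) with $G=D',D,E$. This gives
$$\|JD'v\|\le C_0\big(\|JDv\|+\|JEv\|+\|Jv\|\big).\tag{5}$$
By the triangle inequality in $\ell^2$, (5) holds *with the same $C_0$* for tuples $v$ of any length.

Now fix $F$ and $\Theta$ from Lemma 2 with $\eta=1/(4C_0)$. Put
$$v=FAu\in H^r,\qquad g=D'v\in H^{r-1},\qquad \mu=\|DAu\|_s+\|u\|_r .$$
Since $\bar LF=0$, we have $Dv=F\,DAu$. Since $E$ and $A$ have disjoint microsupports, $EFA$ is smoothing. Thus $\|JDv\|+\|JEv\|\le C\mu$, and (5) gives
$$\|Jg\|\le C_0\|Jv\|+C\mu .\tag{6}$$

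On the other hand, $v=\Theta g$. Use (1) with $G=\Theta\in\Psi^0$, and then the interpolation inequality $\|\cdot\|_{-1}\le\delta\|\cdot\|+C_\delta\|\cdot\|_{r-1-s}$ with $\delta$ small:
$$\|Jv\|\le\eta\|Jg\|+C\|Jg\|_{-1}\le2\eta\|Jg\|+C'\|g\|_{r-1}\le2\eta\|Jg\|+C''\mu .\tag{7}$$
Together, (6) and (7) give $\|Jv\|\le\frac12\|Jv\|+C\mu$. As $\|Jv\|$ is finite, $\|Jv\|\le2C\mu$. The first component of $v$ is $Au$, so letting $\varepsilon\downarrow0$ completes the proof. ∎

## 4. A bilinear inequality

Return to the operators $A,B,K$ of (4). By (4), $PAu=(1-B^*)Pu-Ku$. So Proposition 3 shows, for all real $r$ and $s$, that if $u\in H^r$ and $Pu\in H^s$, then
$$Au,\ PAu\in H^s,\qquad \|Au\|_s\le C\big(\|Pu\|_s+\|u\|_r\big).\tag{8}$$
In the same way, if $\psi\in H^r$ and $P^*\psi\in H^s$, then
$$B\psi,\ P^*B\psi\in H^s,\qquad \|B\psi\|_s\le C\big(\|P^*\psi\|_s+\|\psi\|_r\big).\tag{9}$$

**Lemma 4.** *Let $r,s\in\mathbb R$. Suppose that $u\in H^r$, $Pu\in H^s$, and $\psi,P^*\psi\in H^{-s}$. Then:*

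(a) $|(Pu,\psi)|\le C\big(\|Pu\|_s+\|u\|_r\big)\big(\|P^*\psi\|_{-s}+\|\psi\|_{-s-1}\big)$;

(b) *if $P^*\psi=0$, then $(Pu,\psi)=0$.*

*The same statements hold with $P$ and $P^*$ interchanged.*

*Proof.* By (8), we may apply (2) to $w=Au$. Thus (4) gives
$$(Pu,\psi)=(Au,P^*\psi)+(Pu,B\psi)+(u,K^*\psi).$$
Bound the first term by (8). Bound the second by (9), with $(r,s)$ replaced by $(-s-1,-s)$. The third is at most $C\|u\|_r\|\psi\|_{-s-1}$ because $K^*$ is smoothing. This proves (a).

If $P^*\psi=0$, then $B\psi$ is smooth by (9). So the right side equals $(u,P^*B\psi+K^*\psi)$, which vanishes by the second identity in (4). This proves (b).

Finally, (2), (4), (8) and (9) are symmetric under the exchange of $(P,A,K)$ with $(P^*,B,K^*)$. ∎

## 5. Proof of the theorem

The closed range hypothesis and the open mapping theorem give:

$(\ast)$ Every $\beta\in L^2$ with $\beta\perp\mathcal N$ equals $Pu$ for some $u\in L^2$ with $\|u\|\le C\|\beta\|$.

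### Proof of (i)

Let $\mathcal N_s=\{h\in H^{-s}:P^*h=0\}$, which contains $\mathcal N$. Let $Y$ be the orthogonal complement of $\mathcal N_s$ in the Hilbert space $H^{-s}$. We claim that
$$\|\psi\|_{-s}\le C\|P^*\psi\|_{-s}\qquad\text{if }\psi\in Y\text{ and }P^*\psi\in H^{-s}.\tag{10}$$

Given such a $\psi$, put $\beta=\Lambda^{-2s}\psi\in H^s$. Then $\|\beta\|\le\|\beta\|_s=\|\psi\|_{-s}$, and $(\beta,h)=0$ for all $h\in\mathcal N_s$. By $(\ast)$, $\beta=Pu$ with $\|u\|\le C\|\psi\|_{-s}$. Since $(Pu,\psi)=\|\psi\|_{-s}^2$, Lemma 4(a) with $r=0$ gives
$$\|\psi\|_{-s}\le C\big(\|P^*\psi\|_{-s}+\|\psi\|_{-s-1}\big).\tag{11}$$
If (10) failed, there would be $\psi_j\in Y$ with $\|\psi_j\|_{-s}=1$ and $\|P^*\psi_j\|_{-s}\to0$. A subsequence would converge weakly to an element of $Y\cap\mathcal N_s=\{0\}$. By Rellich's theorem it would tend to $0$ in $H^{-s-1}$, contradicting (11). This proves (10).

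Now let $\alpha\in H^s$ with $\alpha\perp\mathcal N$. By $(\ast)$ and Lemma 4(b), $\alpha$ annihilates all of $\mathcal N_s$. Write any smooth form $\varphi$ as $\psi+h$, with $\psi\in Y$ and $h\in\mathcal N_s$. Then $P^*\psi=P^*\varphi$, so (10) gives
$$|(\alpha,\varphi)|=|(\alpha,\psi)|\le C\|\alpha\|_s\|P^*\varphi\|_{-s}.$$
By the Hahn–Banach theorem, there is $u\in H^s$ with $\|u\|_s\le C\|\alpha\|_s$ and $(u,P^*\varphi)=(\alpha,\varphi)$ for all smooth $\varphi$. That is, $Pu=\alpha$.

Conversely, the range of $P$ in $H^s$ is orthogonal to $\mathcal N$ by (2). So it equals $H^s\cap\mathcal N^\perp$, which is closed in $H^s$. ∎

### Proof of (ii)

For integers $k\ge1$, let $\mathcal O_k=\{h\in H^k:Ph=0\}$. We first show that $\mathcal O_{k+1}$ is dense in $\mathcal O_k$. It suffices to show that any $g\in H^{-k}$ that annihilates $\mathcal O_{k+1}$ also annihilates $\mathcal O_k$.

For smooth $w$, part (i) gives $w'$ with $w-w'\in\mathcal O_{k+1}$ and $\|w'\|_{k+1}\le C\|Pw\|_{k+1}$. Hence
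$$|(g,w)|=|(g,w')|\le C\|g\|_{-k}\|Pw\|_{k+1}.$$
By Hahn–Banach, $g=P^*\psi$ for some $\psi\in H^{-k-1}$. Apply Lemma 4(b) with $P$ and $P^*$ interchanged and $s=-k$. It gives $(g,h)=(P^*\psi,h)=0$ for every $h\in\mathcal O_k$, which proves the density.

Now let $\alpha$ be smooth with $\alpha\perp\mathcal N$. By (i), there are $u_k\in H^k$ with $Pu_k=\alpha$, and then $u_{k+1}-u_k\in\mathcal O_k$. Successively correct each $u_{k+1}$ by an element of $\mathcal O_{k+1}$ so that $\|u_{k+1}-u_k\|_k\le2^{-k}$. For every $j$, the sequence $(u_k)_{k\ge j}$ then converges in $H^j$. Its limit $u$ is smooth and satisfies $Pu=\alpha$. ∎

## 6. Two by-products

**An immersion suffices.** The proof uses only that $z_1,\dots,z_N$ are smooth CR functions with $\sum_j|Lz_j|^2>0$. This sum can be taken as the metric on $T^{1,0}M$. So the theorem holds on every abstract compact CR 3-manifold that satisfies (3) and carries such functions.

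**Closed range does not depend on the Sobolev index.** In that setting, suppose $P$ has closed range in $H^r$ for one real $r$. The proof of (i), with $H^r$ and $\mathcal N_r$ in place of $L^2$ and $\mathcal N$, gives closed range in $H^s$ for all $s\ge r$. By symmetry, the same implication holds for $P^*$.

By (2), $P^*$ in $H^{-t}$ is the adjoint of $P$ in $H^t$, so one has closed range exactly when the other does. Hence $P^*$ has closed range in $H^{-r}$, and therefore in $H^{-s}$ for all $s\le r$. Thus $P$ has closed range in $H^s$ for every real $s$.
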